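\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\KL}{\operatorname{KL}}
\begin{document}

\title{Finite-size laws for the diagonal entropy after a quench\\
in the hard-core Bose-Hubbard chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a Reply [Phys. Rev. A 82, 037602 (2010)], Roux stressed that the Shannon
entropy $S_d$ of the diagonal ensemble depends on the initial state in a finite
system, and left open what remains of this dependence in large ones. We
determine it for the Bose-Hubbard ring in the hard-core limit, started from a
Fock state of $N$ particles on $L$ sites. For a typical state we prove
$S_d=\ln\binom LN-\frac12\ln L+O(1)$, and a mirror symmetry doubles the
logarithmic term. When the correction is a sublinear power of $L$, we obtain its
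exact leading term from the overlaps of the density pattern with its translates
and reflections. Both results rest on an optimal two-sided entropy bound for
Slater determinants. Local observables are thermal up to $O(1/L)$ for all Fock
states, whatever their entropy.
\end{abstract}

\maketitle

We state our conclusions first and give the arguments afterwards. In his
exchange with Rigol~\cite{Roux2009,Rigol2010,Reply}, Roux distinguished two
tests of thermalization in the Bose-Hubbard model (BHM). One compares simple
observables with their thermal values. The other, ensemble equivalence (EE),
compares entropies. On numerical grounds he argued that the second has much
larger finite-size effects, while expecting it to be passed eventually by generic
initial states. We prove both assertions for Fock initial states in the hard-core
limit, and we compute the finite-size effects. The entropy correction is
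logarithmic for typical states, with a coefficient fixed by symmetry, and it can
be of order $L^\vartheta$ for any $0<\vartheta\le1$. Our proofs use the
free-fermion solution and do not cover a fixed finite interaction as
$L\to\infty$.

Let us begin with the ensembles to be compared. On a ring threaded by a flux,
\[
H=-J\sum_x\big(e^{i\theta}b_{x+1}^\dagger b_x+{\rm h.c.}\big)
+\frac U2\sum_x b_x^{\dagger2}b_x^2 .
\]
We take $U=\infty$ and $\rho=N/L\in[\kappa,1-\kappa]$, with $\kappa>0$ fixed.
After a Jordan-Wigner transformation, the eigenstates $|n\rangle$ are labeled by
mode occupations $n_k\in\{0,1\}$. Their energies are
$-2J\,{\rm Re}\,(e^{-i\theta'}\sum_kn_ke^{2\pi ik/L})$, where $\theta'-\theta$ is
fixed by the parity of $N$. For an initial state $\Psi$, put
\[
P(n)=|\langle n|\Psi\rangle|^2,\qquad S_d=-\sum_nP(n)\ln P(n).
\]
If $L$ is prime, the only rational relation among the $L$th roots of unity is
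that their sum vanishes. The $N$-particle spectrum is then simple for all but
finitely many $\theta$ modulo $2\pi$~\cite{ST}, and $S_d$ is the entropy of the
time-averaged density matrix. Our statements about $P$ hold for every $L$ and
$\theta$. A Fock state has zero mean energy, which corresponds to infinite
temperature. The canonical entropy is therefore $\ln\binom LN$, and the
grand-canonical one is
\begin{equation}
Lh(\rho)=\ln\binom LN+\frac12\ln L+O(1),\qquad
h(p)=-p\ln p-(1-p)\ln(1-p).\tag{1}
\end{equation}

The recent proofs of thermalization~\cite{PC,PSBM} concern local observables
and do not determine $S_d$. Numerically, $S_d$ approaches the thermal entropy in
chaotic chains, whereas extensive differences are the usual finding in integrable
ones~\cite{SPR,review}. The dependence on the initial state was explored further
in Ref.~\onlinecite{HR}. States that create independent pairs of quasiparticles
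give half the entropy of the generalized Gibbs ensemble (GGE)~\cite{Gurarie}.
Closest to our setting, Bertini, Tartaglia and Calabrese~\cite{BTC} found ratios
between $1/2$ and $1$ for periodic free-fermion states. These calculations rely
on a factorization of $P$ into small groups of modes, which aperiodic states
lack. For general determinantal laws, the inequality of Anari, Oveis Gharan and
Vinzant~\cite{AOV} gives the entropy within a factor of two.
M\'esz\'aros~\cite{Meszaros} proved convergence of the entropy per site under
local convergence and a tightness condition, which excludes delocalized kernels.
To our knowledge, the subextensive terms obtained below were not known. We borrow
two ideas: the chain rule in a random order~\cite{BCKL,Meszaros}, and the
tracking of covariances under random conditioning, as in stochastic
localization~\cite{CE}. The new ingredient is a closed system of estimates that
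loses only a constant factor over the whole conditioning process.

To formulate the results, recall that $P$ is determinantal for any Slater
determinant. That is, the probability that all modes of a set are occupied is the
corresponding principal minor of $Q_{kl}=\langle c_l^\dagger c_k\rangle$. Every
Hermitian matrix $0\le Q\le1$ defines such a law~\cite{Lyons}. Set $p_k=Q_{kk}$,
$v_k=p_k(1-p_k)$, and
\begin{equation}
G_{kl}=\frac{Q_{kl}}{(v_kv_l)^{1/4}}\ \ (k\ne l),\qquad G_{kk}=0,\qquad
\psi_{kl}=|G_{kl}|^2,\qquad \chi_{kl}=(G_{kl})^2 .\tag{2}
\end{equation}
The Hermitian matrices $\psi$ and $\chi$ are analogs of the diffuson and the
cooperon of disordered conductors. For $k\neq l$, the correlation coefficient of
$n_k$ and $n_l$ is $-\psi_{kl}$. Let $\pi$ be the product law with marginals
$p_k$, and define
\[
\Delta=\Delta(Q)=\sum_kh(p_k)-S_d=\KL(P\|\pi),\qquad B=\tr\psi^2,
\]
where $\KL$ is the relative entropy. Thus $\Delta$ is the deficit with respect
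to the GGE. From $Q^2\le Q$ we get $\sum_{l\ne k}|Q_{kl}|^2\le v_k$, so that
$\|\psi\|\le1$ and $B\le L$. Constants $C$ may change from line to line and,
unless stated otherwise, depend only on $\kappa$.

\medskip\noindent
\textbf{Theorem 1.} \emph{For every Hermitian $L\times L$ matrix $0\le Q\le1$
with $\kappa\le Q_{kk}\le1-\kappa$,}
\begin{equation}
\tfrac12\kappa^2(1-\kappa)^2B\ \le\ \Delta\ \le\ CB\ln(eL/B).\tag{3}
\end{equation}

For a Fock state with site occupations $\nu_x$, put
$\sigma_x=(\nu_x-\rho)/\sqrt{\rho(1-\rho)}$. The overlaps of this pattern with
its translates and reflections are
\[
\alpha_x=\frac1L\sum_z\sigma_z\sigma_{z+x},\qquad
\beta_x=\frac1L\sum_z\sigma_z\sigma_{x-z}.
\]
Here $p_k=\rho$ and $G_{kl}=\hat\sigma_{k-l}$, where
$\hat\sigma_k=L^{-1}\sum_x\sigma_xe^{-2\pi ikx/L}$. Hence $\psi$ and $\chi$ are
circulant, with eigenvalues $\alpha_x$ and $\beta_x$. In particular
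$\alpha_0=1$, $\sum\alpha_x=\sum\beta_x=0$, and
\begin{equation}
B=\sum_x\alpha_x^2=\sum_x\beta_x^2=L\sum_k|\hat\sigma_k|^4 .\tag{4}
\end{equation}

\medskip\noindent
\textbf{Theorem 2.} \emph{Fix $0<g<1$. If $|\alpha_x|\le1-g$ for $x\ne0$ and
$|\beta_x|\le1-g$ for all $x$, then}
\begin{equation}
S_d=Lh(\rho)+\sum_{x\ne0}\ln(1-\alpha_x)+\frac12\sum_x\ln(1-\beta_x)+\frac B2
+O\big(B(B/L)^c+\ln^2L\big).\tag{5}
\end{equation}
\emph{The exponent $c>0$ and the implied constant depend only on $\kappa$ and
$g$.}

\medskip
By (3), the error in (5) is $o(\Delta)$ throughout the range
$\ln^2L\ll B\ll L$. Typical states lie below this range.

\medskip\noindent
\textbf{Theorem 3.} \emph{Suppose that $|\alpha_x|\le L^{-0.49}$ for all
$x\ne0$. Then}
\begin{equation}
S_d=\ln\binom LN-\frac B4+O(1)-
\begin{cases}
\frac12\ln L&\text{if }|\beta_x|\le L^{-0.49}\text{ for all }x,\\[2pt]
\ln L&\text{if }\nu_x=\nu_{-x}\text{ for all }x.
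\end{cases}\tag{6}
\end{equation}
\emph{With probability tending to one, a uniformly random $N$-particle Fock state
satisfies the hypotheses of the first case, and a uniformly random
mirror-symmetric one those of the second. In both ensembles $B$ has bounded
mean.}

\medskip
The lower bound in (3) follows from the decoupling proof of the Hanson-Wright
inequality~\cite{RV}. Let $z_k=(n_k-p_k)/\sqrt{v_k}$,
$\lambda=\kappa^2(1-\kappa)^2$ and $f=-\lambda\sum_{kl}\psi_{kl}z_kz_l$, so that
$\E_Pf=\lambda B$. The function $f$ is the average, over all subsets $S$ of
modes, of $f_S=-4\lambda\sum_{k\in S,\,l\notin S}\psi_{kl}z_kz_l$. By Hoeffding's
lemma, $\E_\pi e^{f_S}$ can only increase if we replace first the $z_l$, then the
$z_k$, by independent centered Gaussians of variance $1/(4\sqrt\lambda)$. The
Gaussian integral equals $\prod_i(1-\lambda s_i^2)^{-1/2}$, where the $s_i\le1$
are the singular values of the block $\psi_{S,S^c}$. Since $\sum s_i^2\le B/2$,
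it is at most $e^{\lambda B/2}$. Jensen's inequality and the Gibbs variational
principle now give $\Delta\ge\E_Pf-\ln\E_\pi e^f\ge\lambda B/2$.

All the other estimates come from revealing the occupations one at a time. The
state of the process consists of $M$ \emph{active} modes and the kernel $K$ of
their conditional law. Initially $M=L$ and $K=Q$. Write $q_k=K_{kk}$. Each active
mode carries an independent exponential clock of rate one. When clock $j$ rings,
we reveal $n_j$ and deactivate $j$. The conditional law remains
determinantal~\cite{Lyons}, with the Hermitian kernel $0\le K'\le1$ given by
\[
K'_{kl}=K_{kl}-\frac{K_{kj}K_{jl}}{q_j-1+n_j}.
\]
From now on $G,\psi,\chi$ are built from $K$ as in (2), always with the
\emph{initial} variances $v_k$. We also set
\[
d_k=\frac{q_k-p_k}{\sqrt{v_k}},\qquad y_k=d_k^2,\qquad
r_k=(\psi^2)_{kk},\qquad t_k=(\psi^4)_{kk},
\]
and $Y=\sum_ky_k$, $T_\ell=\tr\psi^\ell$, $\tilde T_\ell=\tr\chi^\ell$.
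Quantities with an inactive index are zero. For distinct $k,l,j$ the update is
\begin{equation}
G'_{kl}=G_{kl}-\zeta G_{kj}G_{jl},\qquad d_k'=d_k-\zeta\psi_{kj},\qquad
\zeta=\frac{\sqrt{v_j}}{q_j-1+n_j}.\tag{7}
\end{equation}
In every state $\|G\|\le C$ and $\sum_{l\ne k}|K_{kl}|^2\le q_k(1-q_k)$. Hence
$\psi$ has bounded row sums, and diagonal dominance gives
\begin{equation}
\|\psi\|,\|\chi\|\le C,\qquad \psi\le1+C\diag|d_k|,\qquad
|(\chi^\ell)_{kk}|\le(\psi^\ell)_{kk}\le C^\ell r_k\quad(\ell\ge2).\tag{8}
\end{equation}

Call a state \emph{regular} if $r_k,y_k\le\eta$ for all $k$. The threshold
$\eta\le\kappa^2$ will be fixed later. In a regular state
$q_k\in[\kappa/2,1-\kappa/2]$, and
\[
|\zeta|\le C,\qquad \E\zeta=0,\qquad \omega_j:=\E\zeta^2=1+O(|d_j|).
\]
For a function $f$ of the state, let $\cL f$ be the sum over active $j$ of the
mean change of $f$ when $j$ is revealed. The next two lemmas hold in regular
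states, with constants independent of $\eta$. The first shows that $r_k$ and
$y_k$ relax to the scale of $t_k$.

\medskip\noindent
\textbf{Lemma 1.} \emph{There is a constant $A\ge1$ such that, for
$s\in\{1,5/4\}$, the sum $Z_s=\sum_k(y_k^s+Ar_k^s)$ obeys}
\begin{equation}
\cL Z_s\le-\tfrac14Z_s+C\sum_kt_k^s .\tag{9}
\end{equation}

\noindent\emph{Proof.} For real vectors $a,b$, Taylor's formula gives
\[
\|a+b\|^{2s}\le\|a\|^{2s}+2s\|a\|^{2s-2}\,a\cdot b
+C\big(\|a\|^{2s-2}\|b\|^2+\|b\|^{2s}\big).
\]
Let $a$ be row $k$ of $\psi$, so that $\|a\|^2=r_k$. Revealing $j\ne k$ adds to
it the vector $b^j$ with entries
$-2\zeta\,{\rm Re}(G_{lk}G_{kj}G_{jl})+\zeta^2\psi_{kj}\psi_{jl}$ for $l\ne k$.
It also deletes entry $j$, which can only lower the norm. Since
$\sum_j\psi_{kj}^2r_j\le t_k$ and $(\psi^3)_{kk}\le\sqrt{r_kt_k}$, both
$\sum_j\E\,a\cdot b^j$ and $\sum_j\max_{n_j}\|b^j\|^2$ are at most
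$u:=C(\sqrt{r_kt_k}+t_k)$. Including the clock of $k$ itself and using Young's
inequality,
\[
\cL r_k^s\le-r_k^s+C(r_k^{s-1}u+u^s)\le-\tfrac12r_k^s+Ct_k^s .
\]
The same argument with $a=d_k$ and $b^j=-\zeta\psi_{kj}$ gives
$\cL y_k^s\le-\frac12y_k^s+Cr_k^s$. Taking $A$ large proves (9). $\square$

\medskip
We abbreviate $Z=Z_{5/4}$. The second lemma shows that $Z$ controls all the
errors in a closed flow for the powers of $\psi$ and $\chi$.

\medskip\noindent
\textbf{Lemma 2.} \emph{For $X\in\{\psi,\chi\}$ and $\ell\ge3$,}
\begin{equation}
\sum_k\big|\cL(X^\ell)_{kk}+\ell(X^\ell)_{kk}-\ell(X^{\ell+1})_{kk}\big|
\le C^\ell Z.\tag{10}
\end{equation}
\emph{For even $\ell\ge4$,}
\begin{equation}
\sum_k\max\{\cL(\psi^\ell)_{kk},0\}\le C^\ell Z.\tag{11}
\end{equation}
\emph{Moreover,}
\begin{equation}
\cL Y=-Y+T_2+O(Z),\qquad \cL T_2=-2T_2+4T_3+2\tilde T_3+O(Z).\tag{12}
\end{equation}

\noindent\emph{Proof.} Write $F\approx F'$ when
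$\sum_k|F_{kk}-F'_{kk}|\le C^\ell Z$. A bound in trace norm is sufficient for
this. If $\Theta=\diag\theta_j$ with $|\theta_j|\le C^\ell(r_j+|d_j|)$, then
\begin{equation}
X^a\Theta X^b\approx0\qquad\text{for }1\le a+b\le\ell+1.\tag{13}
\end{equation}
Indeed, the sum to be bounded is at most $\sum_j|\theta_j|(\psi^{a+b})_{jj}$.
This vanishes for $a+b=1$. Otherwise we use (8) and
$r_j|d_j|\le r_j^{3/2}+y_j^{3/2}$.

By (7), revealing $j$ changes $X$ into $X+D_0+\zeta D_1+\zeta^2D_2$. With $P_j$
the projector on coordinate $j$, we have $D_0=-XP_j-P_jX$, and $D_2$ is the
off-diagonal part of $XP_jX$. With $F_j=\diag(G_{kj})_k$, we have
$D_1=-2F_jGF_j^\dagger$ if $X=\chi$, and
$D_1=-2\,{\rm Re}(F_j\bar GF_j^\dagger)$, entrywise, if $X=\psi$. In
Hilbert-Schmidt norm,
\[
\|D_0\|_2^2=2r_j,\qquad\|D_1\|_2^2\le4(\psi^3)_{jj}\le Cr_j,\qquad
\|D_2\|_2\le r_j .
\]
Furthermore $\|F_j\|\le r_j^{1/4}$ and
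$\|XF_j\|_2^2=\sum_k\psi_{jk}r_k=(\psi r)_j$, whence
\begin{equation}
\|XD_1\|_2=\|D_1X\|_2\le C(\psi r)_j^{1/2}r_j^{1/4}.\tag{14}
\end{equation}
Expand the $\ell$th power into $4^\ell$ words, subtract $X^\ell$, average over
$\zeta$ and sum over $j$. There are five kinds of words.

(i) A word with at least three $D$'s, or with two of which one is $D_2$, has
trace norm at most $C^\ell r_j^{3/2}$. These words sum to $\approx0$.

(ii) Of the other words, those with exactly one $D_1$ have mean zero.

(iii) In a word with two $D_1$'s, one of them is adjacent to an $X$, because
$\ell\ge3$. By (14) its trace norm is at most
$C^\ell(\psi r)_j^{1/2}r_j^{3/4}$. The symmetric matrix $\psi$ has bounded row
sums, so H\"older's inequality gives
\[
\sum_j(\psi r)_j^{1/2}r_j^{3/4}\le
\Big(\sum_j(\psi r)_j^{5/4}\Big)^{2/5}\Big(\sum_jr_j^{5/4}\Big)^{3/5}\le CZ.
\]

(iv) For words with a single $D$, we use $\sum_jD_0=-2X$ and
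\[
\sum_j\omega_jD_2=X\diag(\omega_j)X-\diag\Big(\sum_j\omega_j\psi_{kj}^2\Big)_k .
\]
By (13) they contribute $\approx-2\ell X^\ell+\ell X^{\ell+1}$.

(v) The remaining words are $X^aD_0X^bD_0X^c$ with $a+b+c=\ell-2$. If $\Theta_b$
denotes the diagonal part of $X^b$, then
\[
\sum_jD_0X^bD_0=X\Theta_bX+X\Theta_{b+1}+\Theta_{b+1}X+\Theta_{b+2}.
\]
By (8) and (13), the only surviving terms are the first one for $b=0$, which
occurs $\ell-1$ times, and the last one for $a=c=0$. Together they give
$\approx\ell X^\ell$.

Adding (i)--(v) proves (10). For even $\ell$, (8) gives
$\psi^{\ell+1}-\psi^\ell\le C\psi^{\ell/2}\diag|d_k|\,\psi^{\ell/2}\approx0$,
which proves (11).

The first part of (12) follows from $\cL Y=-Y+\sum_j\omega_jr_j$. For the second,
the mean change of $T_2$ on revealing $j$ is
\[
-2r_j+\omega_j\big(2\tr\psi D_2+\tr D_1^2\big)+O(r_j^{3/2}),
\]
where $\tr\psi D_2=(\psi^3)_{jj}$ and
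$\tr D_1^2=2(\psi^3)_{jj}+2(\chi^3)_{jj}$. $\square$

\medskip
We can now prove the upper bound of Theorem~1. The case $B=0$ is trivial. To keep
the process regular, we \emph{discard} modes. Initially and after each ring, as
long as some mode has $r_k>\eta$ or $y_k>\eta$, we deactivate one such mode
without revealing it. This replaces $K$ by a principal submatrix. Since $\psi$
has nonnegative entries, a discard increases none of $y_k,r_k,t_k,T_\ell$, and it
lowers $Z$ by at least $\eta^{5/4}$. Let $N_d$ be the number of discards up to
time $\tau$. Values ``at time $0$'' refer to $Q$, before any discard.

All decisions depend only on the clocks and on revealed values. The chain rule
for relative entropy therefore gives
\begin{equation}
\Delta=\E\int_0^\tau\sum_{k\ \rm active}\KL(q_k\|p_k)\,d\tau'
+\E\Delta_{\rm act}(\tau)+O(\E N_d),\tag{15}
\end{equation}
for a fixed $\tau$ or a stopping time of finite mean. Here $\KL(q\|p)$ refers to
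Bernoulli laws, and
\[
\Delta_{\rm act}=\sum_{k\ \rm active}\KL(q_k\|p_k)+\Delta(K)\le M\ln(1/\kappa)
\]
is the relative entropy of the active modes with respect to $\pi$. Each discarded
mode adds between $0$ and $\ln(1/\kappa)$, which accounts for the last term of
(15). The integrand is at most $Y$, and equals $Y/2+O(Z)$ in regular states.

Define $\phi(t)=t-A_1t^{5/4}$ up to the point $t_*$ where $\phi'=1/2$, and extend
it linearly with that slope. Then $\phi$ is increasing and concave, with
$t/2\le\phi(t)\le t$. If $t_k\le t_*$, concavity gives
\[
\cL\phi(t_k)\le-\phi(t_k)+\phi'(t_k)(\cL t_k+t_k)
\le-\tfrac14A_1t_k^{5/4}+\max\{\cL t_k,0\}.
\]
By (9) and (11), the function $\Phi=\sum_k\phi(t_k)+A_2Z$ then satisfies
\[
\cL\Phi\le\big(C-\tfrac14A_2\big)Z+\big(CA_2-\tfrac14A_1\big)\sum_kt_k^{5/4}.
\]
Choose $A_2\ge1$, and then $A_1$, so that both brackets are negative. Finally fix
$\eta$ so small that $t_k\le Cr_k\le t_*$ in regular states. Thus $\cL\Phi\le0$,
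and each discard lowers $\Phi$ by at least $\eta^{5/4}$. Initially $y_k=0$ and
$t_k\le r_k\le1$, so $\Phi(0)\le CB$ and $Z_1(0)\le CB$. It follows that
\[
\E N_d\le CB,\qquad \E T_4(\tau)\le CB\qquad\text{for all }\tau .
\]
Inequality (9) with $s=1$ and Gronwall's lemma then give
$\E Y(\tau)\le\E Z_1(\tau)\le CB$. Since $\E M\le Le^{-\tau}$, equation (15)
yields $\Delta\le C(B\tau+Le^{-\tau}+B)$. The choice $\tau=\ln(L/B)$ completes
the proof of Theorem~1.

To pass from bounds to asymptotics, we integrate the flow of Lemma~2. Set
$R_\ell=T_\ell+\tilde T_\ell/2$, so that $0\le R_\ell\le\frac32T_\ell$. For
$m\ge4$ let
\[
V_m=\frac Y2+\frac{T_2}4+\sum_{\ell=3}^{m-1}\frac{R_\ell}\ell .
\]
Equations (10) and (12) telescope to $\cL V_m=-Y/2+R_m+O(C^mZ)$. Discarding $k$
removes closed walks of total weight at most $\ell(\psi^\ell)_{kk}$ from each
trace, so it changes $V_m$ by at most $C^m$. Dynkin's formula turns (15) into
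\begin{equation}
\Delta=V_m(0)+\E\int_0^\tau R_m\,d\tau'+\E[\Delta_{\rm act}-V_m](\tau)
+O\Big(C^m\,\E\Big[N_d+\int_0^\tau Z\,d\tau'\Big]\Big).\tag{16}
\end{equation}
To bound the terminal term we apply Theorem~1 to $K$, with $\kappa/2$ in place of
$\kappa$, and use the tangent bound $b\ln(eM'/b)\le b\ln(M'/x)+x$. Whenever all
$q_k\in[\kappa/2,1-\kappa/2]$, this gives
\begin{equation}
0\le\Delta_{\rm act}\le Y+C\,[\,T_2\ln(M'/x)+x\,]
\qquad\text{for }x>0,\ M'\ge\max(M,x).\tag{17}
\end{equation}

We apply this first to Theorem~2, allowing constants to depend on $g$. Put
$\varepsilon=B/L$. Since $\psi$ is initially circulant, $r_k(0)=\varepsilon$ and
$Z(0)=AB\varepsilon^{1/4}$. Let $m$ be the smallest even integer above
$5+\gamma\ln(1/\varepsilon)$, and run the process up to $\tau=m$. By (8) and (9),
$\cL Z\le CZ$. Hence $\E Z$ and $\E N_d$ are at most $Ce^{Cm}Z(0)$ during this
time. For a small enough constant $\gamma>0$, every error of the type appearing
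in (16) is therefore $O(B\varepsilon^{1/8})$. Choose $c>0$ such that
$\varepsilon^{1/8}$, $e^{-m/4}$ and $(1-g)^m$ are all $O(\varepsilon^{2c})$, and
put $w=1+B\varepsilon^{2c}$.

The hypothesis gives $T_m(0)\le1+(1-g)^{m-2}B\le Cw$. By (11), $\E T_m\le Cw$ up
to time $m$, so the integral of $R_m$ in (16) is $O(mw)$. Next let
$W=\sum_{\ell=4}^{m-1}T_\ell$, a sum of nonnegative terms. By (10) and (9),
\[
\cL W\le-W+mT_m+C^mZ,\qquad \cL Z_1\le-\tfrac14Z_1+CW .
\]
Both $W$ and $Z_1$ start below $CmB$, and discards do not increase them.
Gronwall's lemma gives
\[
\E(Z_1+W)(m)\le Cm\,(Be^{-m/4}+w)\le Cmw .
\]
This also bounds $\E V_m(m)$, because $0\le V_m\le C(Z_1+W)$. Inequality (17)
with $M'=L$ and $x=B\varepsilon^{2c}$ gives $\E\Delta_{\rm act}(m)\le Cm^2w$.
Altogether,
\[
\Delta=\frac B4+\sum_{\ell=3}^{m-1}\frac1\ell\sum_x
\Big(\alpha_x^\ell+\frac12\beta_x^\ell\Big)+O(m^2w).
\]
The eigenvalue $\alpha_0=1$ contributes $O(\ln m)$. For the others we extend the
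series to infinity, at a cost $O(w)$. We then use
$\sum_{\ell\ge3}z^\ell/\ell=-\ln(1-z)-z-z^2/2$, together with (4) and
$\sum\alpha_x=\sum\beta_x=0$. As $B\ge1$, we have
$m^2w=O(\ln^2L+B\varepsilon^c)$, and (5) follows.

The logarithm in Theorem~3 comes from the eigenvalue $\alpha_0=1$, which particle
conservation protects throughout the process. To use this, we now make no
discards and instead stop the process before it becomes irregular. We may assume
that $L$ is large. Set $\mu=1$ in the first case of (6) and $\mu=3/2$ in the
second. In the second case $Q$ is real, so $\chi=\psi$ at all times.

The number of particles in the active modes is known exactly. Its covariance with
$n_k$ thus vanishes, which means that
$\sum_l\psi_{kl}=q_k(1-q_k)/v_k=1+O(|d_k|)$. Let $\Pi$ project on the constant
vector of the active set, and let $\psi_\perp=(1-\Pi)\psi(1-\Pi)$. The matrix
$\psi-\Pi-\psi_\perp$ has rank at most two. By H\"older's and Young's
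inequalities, its trace norm is at most
\[
C(Y/M)^{1/2}\le C(Z/M)^{2/5}\le C\xi,\qquad \xi:=Z+M^{-2/3}.
\]
Consequently, in trace norm and in every state,
\begin{equation}
\psi^\ell=\Pi+\psi_\perp^\ell+O(\xi)\qquad(\ell=4,5).\tag{18}
\end{equation}
In the first case define $\Lambda=\tr\psi_\perp^4+\tilde T_4$ and
$\Gamma=T_4-1+\tilde T_4$. In the second case omit $\tilde T_4$ from both. Then
$\Lambda\ge0$ and
\begin{equation}
\Gamma=\Lambda+O(\xi),\qquad R_4=\mu+O(\Lambda+\xi).\tag{19}
\end{equation}

Let $\tau_*$ be the first time at which $\Lambda+Z>\eta'$ or $M=1$, and let $M_*$
be the value of $M$ at that time. The constant $\eta'\le1/16$ is taken small
enough that the state is regular before $\tau_*$ and, by (7), that
$q_k\in[\kappa/2,1-\kappa/2]$ still holds at $\tau_*$. Before $\tau_*$, the
eigenvalues entering $\Lambda$ are at most $1/2$ in modulus, so (10) and (18)
give
\[
\cL\Gamma\le-2\Lambda+C\xi .
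\]
Also $\sum_{k\ \rm active}|t_k-1/M|\le\Lambda+C\xi$ by (18), so (9) gives
\[
\cL Z\le-\tfrac14Z+C(\Lambda+Z)^{5/4}+CM^{-1/4}.
\]
Put $\Xi=\Gamma+A_3Z$. Taking $A_3$ large and then $\eta'$ small, we obtain
\[
\Xi\ge\Lambda+Z-CM^{-2/3}\quad\text{always},\qquad
\cL\Xi\le-(\Lambda+Z)+CM^{-1/4}\quad\text{before }\tau_* .
\]
The hypotheses give $B\le2L^{0.02}$ and $\Gamma(0)\le2L^{-0.96}$. Since
$Z(0)=AB^{5/4}L^{-1/4}$, we have $\Xi(0)\le CL^{-0.225}$.

For $1\le i\le L$, let $\tau_i$ be the earlier of $\tau_*$ and the first time at
which $M=i$. The holding time with $M$ active modes has mean $1/M$ and is
independent of the sequence of states. Dynkin's formula therefore gives
\begin{equation}
\E(\Lambda+Z)(\tau_i)+\E\int_0^{\tau_i}(\Lambda+Z)\,d\tau'
\le\Xi(0)+Ci^{-2/3}+C\sum_{M>i}M^{-5/4}\le Ci^{-0.225}.\tag{20}
\end{equation}
On the event $M_*\ge i$ we have $\tau_i=\tau_*$, and also
$(\Lambda+Z)(\tau_*)>\eta'$ if $i\ge2$. Hence
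\begin{equation}
\E\big[(1+Z(\tau_*))\,\mathbf 1_{M_*\ge i}\big]\le Ci^{-0.225}.\tag{21}
\end{equation}
In particular $\E\ln M_*=O(1)$, so that
$\E\tau_*=\E\sum_{M_*<M\le L}1/M=\ln L+O(1)$.

Now use (16) with $m=4$ and $\tau=\tau_*$. Its error term is $O(1)$ by (20) with
$i=1$. By (19) and (20), the integral of $R_4$ has mean $\mu\ln L+O(1)$. The
hypotheses give $V_4(0)=B/4+O(1)$. At time $\tau_*$, inequality (17) with $x=1$
and H\"older's inequality $Z_1\le CM^{1/5}Z^{4/5}$ give
\[
|\Delta_{\rm act}-V_4|\le CM_*^{1/5}\ln(eM_*)\,(1+Z).
\]
Summing (21) over dyadic ranges of $M_*$ shows that this has bounded mean,
because $1/5<0.225$. Thus $\Delta=\mu\ln L+B/4+O(1)$, which by (1) is (6).

It remains to check the statements on random patterns. Take the $\nu_x$
independent with mean $\rho$. Each $\alpha_x$ with $x\ne0$, and each $\beta_x$,
has mean $O(1/L)$ and changes by $O(1/L)$ when one occupation is changed. By
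McDiarmid's inequality, the hypotheses fail with probability at most
$CL\exp(-L^{0.02}/C)$. Conditioning on $\sum\nu_x=N$ costs a factor $C\sqrt L$.
After conditioning, the $\sigma_x$ are bounded and exchangeable with a bounded
sum, so a product of four distinct ones has mean $O(1/L)$. Only $O(L)$ of the
$L^2$ terms of $\alpha_x^2$ contain a repeated variable. Hence
$\E\alpha_x^2=O(1/L)$ for $x\ne0$, and $\E B=O(1)$. For mirror-symmetric
patterns, the same argument applies to $\alpha_x$, with one variable for each pair
$\{x,-x\}$ and at most two unpaired sites. This completes the proof of Theorem~3.

Two examples show that both sides of (3) are optimal up to constants. First, take
$Q$ to be a direct sum of $L/L_0$ kernels of large size $L_0$, each as in
Theorem~3 and with bounded $B$. Then $B$ is of order $L/L_0$ and $\Delta$ is of
order $(L/L_0)\ln L_0$, which saturates the upper bound. Second, draw the $\nu_x$
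independently with means $\rho_0+a\cos(2\pi x/L)$, where $0<\rho_0<1$,
$a=L^{-(1-\vartheta)/4}$ and $0<\vartheta<1$. Write $v=\rho_0(1-\rho_0)$. By
McDiarmid's inequality, with probability tending to one, all $\alpha_x$ with
$x\ne0$ and all $\beta_x$ equal
$(a^2/2v)\cos(2\pi x/L)+O(\sqrt{\ln L/L})$. Expanding the logarithms in (5),
\[
\Delta=(1+o(1))\,\frac B4=(1+o(1))\,\frac{L^{\vartheta}}{32v^2}.
\]
This saturates the lower bound and realizes every finite-size exponent between
$0$ and $1$. The extensive case follows from (3) and (4). Since
$\sum_k|\hat\sigma_k|^2=1$, the ratio $B/L$ lies between $\max|\hat\sigma_k|^4$
and $\max|\hat\sigma_k|^2$. Therefore $S_d/L-h(\rho)\to0$ if and only if
$\max_k|\hat\sigma_k|\to0$, that is, if and only if the initial pattern has no
Bragg peak.

Lastly, we compare this with the test on observables. Let $\mathcal O$ be a fixed
operator on an interval of fixed length. By Wick's theorem,
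$\langle n|\mathcal O|n\rangle$ is a polynomial, of bounded degree and
coefficients, in finitely many sums $L^{-1}\sum_kn_ke^{2\pi ikx/L}$. Under the
diagonal ensemble of any Fock state, each $n_k$ has mean $\rho$, and the
covariance matrix $\rho(1-\rho)(1-\psi)$ has norm at most $1/2$. The uniform law
on $N$-particle states has the same means and obeys the same norm bound. The sums
thus have equal means in the two ensembles and variances at most $1/(2L)$. A
second-order Taylor expansion shows that the two averages of $\mathcal O$ differ
by $O(1/L)$. This holds for every Fock state, including those whose entropy
deficit is extensive.

To conclude, the initial-state dependence of the entropy discussed in
Refs.~\onlinecite{Roux2009} and \onlinecite{Reply} can be computed in the
hard-core BHM. Generic Fock states satisfy EE up to $\frac12\ln L$, although the
model is integrable. The larger corrections for other Fock states are governed by
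the overlaps of their density pattern, while time-averaged local observables are
thermal in all cases. For fixed prime $L$ and generic flux, the simple hard-core
spectrum ensures that $S_d$ at finite $U$ tends to the value studied here as
$U\to\infty$. We have no estimate uniform in $L$ for this limit, and EE in the
nonintegrable model at fixed $U$ remains open.

\end{document}
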